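\documentclass{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb,mathrsfs,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bSigma}{\mathbf{\Sigma}}
\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\pow}{\mathscr{P}}
\newcommand{\degrees}{\mathcal{D}}
\newcommand{\forces}{\Vdash}

\begin{document}

\title{Wellordered Disjoint Unions of Quotients of Smooth Equivalence Relations with $\bSigma^0_3$ Classes}
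\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assume $\ZF + \AD^+$. Let $\kappa > 0$ be an ordinal and let $\langle E_\alpha : \alpha < \kappa\rangle$ be equivalence relations on $\reals$ whose quotients are in bijection with $\reals$. If all their classes are $\bSigma^0_3$, then $\bigsqcup_{\alpha<\kappa} \reals/E_\alpha$ is in bijection with $\reals \times \kappa$ and has the J\'onsson property. Chan and Jackson proved this for countable classes, assuming also $V = L(\pow(\reals))$.

Assume $\ZF + \AD$. There is such a sequence of length $\omega_1$, consisting of Borel equivalence relations with $\bPi^0_3$ classes, whose disjoint union of quotients does not have the J\'onsson property. So the bound $\bSigma^0_3$ is exact, and a question of Holshouser and Jackson has a negative answer.

Assume $\ZF + \AD^+$. Every wellordered sequence of sets of reals has a sequence of $\infty$-Borel codes.
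\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

This paper concerns the behavior of the J\'onsson property under wellordered unions. Write $X \approx Y$ when $X$ and $Y$ are in bijection, and write $[X]^{<\omega}_=$ for the set of finite injective sequences from $X$. A set $X$ has the \emph{J\'onsson property} if for each $F : [X]^{<\omega}_= \to X$ there is a $Y \subseteq X$ with $Y \approx X$ and $F[[Y]^{<\omega}_=] \neq X$. The property depends only on the cardinality of $X$.

Under the axiom of determinacy, $\AD$, several familiar nonwellorderable sets have this property. Holshouser and Jackson \cite{HJ} established it for $\reals$, for $\reals \sqcup \omega_1$, and for $\reals \times \kappa$ with $0 < \kappa < \Theta$. Chan \cite{Chan} removed the bound on $\kappa$, and Chan, Jackson, and Trang \cite{CJT} added $[\omega_1]^\omega$ to the list. By contrast, $\reals/E_0$ does not have it \cite{CM}.

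Holshouser and Jackson asked whether the property is preserved by wellordered disjoint unions, and in particular by those whose pieces are copies of $\reals$ (see the introduction of \cite{CJ}). As in \cite{CJ}, call an equivalence relation $E$ on $\reals$ \emph{smooth} if $\reals/E \approx \reals$. The natural test case is $\bigsqcup_{\alpha<\kappa} \reals/E_\alpha$ with each $E_\alpha$ smooth. The main theorem of Chan and Jackson \cite{CJ} says that, under $\ZF + \AD^+ + V = L(\pow(\reals))$, this union is in bijection with $\reals \times \kappa$ when all classes are countable, and therefore has the J\'onsson property. They also showed that some restriction on the classes is needed for the cardinality computation. Whether one is needed for the J\'onsson property was left open.

The main result here removes the hypothesis $V = L(\pow(\reals))$ and determines exactly how complicated the classes may be.

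\medskip
\noindent\textbf{Theorem \ref{exact bound}} \textit{Assume $\ZF + \AD^+$. Let $\Gamma \subseteq \pow(\reals)$ be closed under continuous preimages. The following are equivalent.}
\begin{enumerate}
\item \textit{$\Gamma \subseteq \bSigma^0_3$.}
\item \textit{Whenever $\kappa > 0$ and $\langle E_\alpha : \alpha<\kappa\rangle$ are smooth equivalence relations with all classes in $\Gamma$, $\bigsqcup_{\alpha<\kappa} \reals/E_\alpha \approx \reals \times \kappa$.}
\item \textit{Every disjoint union as in (2) has the J\'onsson property.}
\end{enumerate}
\medskip

Countable sets are $\bSigma^0_2$, so this contains the theorem of \cite{CJ}. Only the individual classes are required to be simple. The relations themselves may be arbitrary.

In \cite{CJ}, the hypothesis $V = L(\pow(\reals))$ serves to choose $\infty$-Borel codes for all the $E_\alpha$ at once, and the authors raise the issue of whether $\AD^+$ suffices for this. Section \ref{codes} shows that it does. (For other results on codes in models of $V = L(\pow(\reals))$, see \cite{CK} and \cite{CJTcodes}.)

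\medskip
\noindent\textbf{Theorem \ref{uniform codes}} \textit{Assume $\ZF + \AD^+$. Every wellordered sequence of sets of reals has a sequence of $\infty$-Borel codes.}
\medskip

Sections \ref{lower} and \ref{upper} compute the cardinality. They follow the plan of \cite{CJ}, using Vop\v{e}nka forcing for the lower bound and Hjorth's $E_0$-dichotomy for the upper bound. Both arguments in \cite{CJ} rely on the countability of the classes. In the lower bound, this is replaced by Harrington's theorem on wellordered families of Borel sets. In the upper bound, instead of selecting a point from each class, one selects a closed set in which the class is comeager. This extends the familiar observation that $G_\delta$ classes are determined by their closures (see \cite{HKL}). A similar boundary between $\bSigma^0_3$ and $\bPi^0_3$ appears for orbit equivalence relations in \cite{HjKL}.

Section \ref{counterexamples} answers the question of Holshouser and Jackson, in $\AD$ alone.

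\medskip
\noindent\textbf{Theorem \ref{counterexample}} \textit{Assume $\ZF + \AD$. There are smooth Borel equivalence relations $\langle E_\alpha : \alpha<\omega_1\rangle$ with all classes $\bPi^0_3$ such that $\bigsqcup_{\alpha<\omega_1} \reals/E_\alpha$ does not have the J\'onsson property and does not inject into $\reals \times \delta$ for any ordinal $\delta$.}
\medskip

The method also shows that Woodin's set $S_1$ fails the J\'onsson property (Corollary \ref{S1}), and that a counterexample exists in which each relation has just one class with more than one element (Theorem \ref{one class}). The common ingredient is a single function of four variables that produces every real from every unbounded set of codes for countable ordinals. This is a version, for arbitrary sets under $\AD$, of a lemma of Veli\v{c}kovi\'c and Woodin \cite{VW} on analytic sets, and it uses their oscillation method.

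One natural strengthening is not obtained: the positive theorem is proved from $\AD^+$ and not from $\AD$. Section \ref{AD alone} proves the lower bound for countable classes from $\AD$. It also shows that a proof of the upper bound from $\AD$ would yield a form of countable section uniformization in $\AD$.

\section{Basics}\label{basics}

The base theory is $\ZF$, and $\reals$ is the Cantor space ${}^\omega 2$. A fixed pairing function identifies $\reals$ with its finite powers, and lets $x \in \reals$ code a sequence $\langle (x)_n : n \in \omega\rangle$ of reals. For any set $Z$, $\OD_Z$ is the class of sets definable from ordinals and the parameter $Z$. It has a canonical wellordering, and $\HOD_Z$ is an inner model of $\ZFC$.

$\WO$ is the set of reals coding strict wellorderings with field $\omega$. For $w \in \WO$, $|w|$ is the order type and $|n|_w$ is the rank of $n$. For $\omega \leq \alpha < \omega_1$, $\WO_\alpha = \{w \in \WO : |w| = \alpha\}$. This is a Borel set in bijection with $\reals$. A set $A \subseteq \WO$ is \emph{unbounded} if $\sup\{|w| : w \in A\} = \omega_1$. By the boundedness lemma, no analytic subset of $\WO$ is unbounded.

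\begin{definition}\label{code}
An \emph{$\infty$-Borel code}, or simply a \emph{code}, is a triple $c = (S,\lambda,\varphi)$ where $S \subseteq \lambda$, $\lambda$ is an ordinal, and $\varphi$ is a formula. It is a code for
$$B_c = \{x \in \reals : L_\lambda[S,x] \models \varphi(S,x)\}.$$
Codes, and wellordered sequences of codes, are identified with sets of ordinals in a fixed absolute way.
\end{definition}

The relation $x \in B_c$ is absolute for transitive models of $\ZF$. By reflection, any set of the form $\{x : L[S,x] \models \varphi(S,x)\}$ has an $\OD_S$ code. So this notion of $\infty$-Borel set is the usual one.

\begin{definition}
(\cite{WoodinBook}, Section 9.1) $\AD^+$ is the conjunction of $\DC_\reals$, the statement that each set of reals has a code, and the determinacy of $\pi^{-1}[A]$ for all $A \subseteq \reals$, $\lambda < \Theta$, and continuous $\pi : {}^\omega\lambda \to \reals$. It implies $\AD$.
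\end{definition}

The following standard facts will be used freely.

\begin{fact}\label{AD facts}
Assume $\AD$.
\begin{enumerate}
\item Countable choice holds for sets of reals, and every wellorderable set of reals is countable. Hence if $M$ is an inner model of $\ZFC$ and $\gamma<\omega_1$, then $\pow(\gamma) \cap M$ is countable. In particular $\omega_1^M < \omega_1$.
\item Every subset of a Polish space has the Baire property, and a wellordered union of meager sets is meager.
\item Martin's cone measure $\mu$ on the set $\degrees$ of Turing degrees is a countably complete ultrafilter. Hence every function from $\degrees$ to $\reals$ is constant on a cone.
\item (Wadge's lemma) For $A,B \subseteq \reals$, either $A$ is a continuous preimage of $B$, or $B$ is a continuous preimage of $\reals \setminus A$. Under $\DC_\reals$, the Wadge order is wellfounded.
\item (See \cite{Kanamori}, Section 28) $\omega_{\omega_1} < \Theta$; that is, $\omega_{\omega_1}$ is a surjective image of $\reals$.
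\end{enumerate}
\end{fact}

\begin{fact}\label{inner models}
(Woodin, \cite{WoodinBook} Section 9.1) If $\AD^+$ holds, then it holds in every inner model of $\ZF$ containing all the reals.
\end{fact}

\begin{fact}\label{natural codes}
(\cite{CJ} Section 4, from results of Woodin in \cite{CK}) Assume $\AD^+ + V = L(\pow(\reals))$. Every wellordered sequence of sets of reals has a sequence of codes.
\end{fact}

\begin{fact}\label{hjorth}
(Hjorth \cite{Hjorth}) Assume $\AD^+$. If $E$ is a smooth equivalence relation with code $c$, then there is an $\OD_c$ sequence $\langle A_\gamma : \gamma<\delta\rangle$ of sets of reals such that
$$x \mathrel{E} y \iff (\forall \gamma<\delta)(x \in A_\gamma \Leftrightarrow y \in A_\gamma).$$
\end{fact}

Such a sequence is called a \emph{separating family}. Hjorth's dichotomy provides one whenever $E_0$ does not reduce to $E$, which is the case for smooth $E$. Its definability from $c$ is verified in \cite{CJ}, Section 5.

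\begin{fact}\label{harrington}
(Harrington \cite{Harrington}; see also \cite{LNS}, Theorem 1.2) Assume $\AD + \DC_\reals$ and let $\beta<\omega_1$. There is no $\omega_1$-sequence of distinct $\bSigma^0_\beta$ sets.
\end{fact}

Full $\DC$ is not an issue here: such a sequence would lie in $L(A,\reals)$ for some $A \subseteq \reals$, and this model satisfies $\AD + \DC$.

\begin{fact}\label{vopenka}
(Vop\v{e}nka; see \cite{CJ} Section 2) Let $S$ be a set of ordinals, $d \in \degrees$, and $H_{S,d} = \HOD_S^{L[S,d]}$. In $H_{S,d}$ there are a forcing $\bbQ$, whose underlying set is an ordinal, and a name $\dot x$ for a real, such that every real of $L[S,d]$ equals $\dot x[G]$ for some $H_{S,d}$-generic $G \subseteq \bbQ$. The forcing, the name, and the canonical wellordering of $H_{S,d}$ are uniformly definable from $S$ and $d$. Under $\AD$, both $\bbQ$ and $\pow(\bbQ \times \bbQ) \cap H_{S,d}$ are countable.
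\end{fact}

Under $\AD$, the $H_{S,d}$-generic filters therefore form a $G_\delta$ subset of ${}^{\bbQ}2$, and so a Polish space. The sets $N_p = \{G : p \in G\}$ are nonempty and form a basis for it, and $G \mapsto \dot x[G]$ is continuous.

\begin{fact}\label{product jonsson}
(Chan \cite{Chan}) Assume $\AD$. For every ordinal $\kappa>0$, $\reals \times \kappa$ has the J\'onsson property.
\end{fact}

\section{Uniform Sequences of $\infty$-Borel Codes}\label{codes}

Under $\AD^+$, each term of a sequence of sets of reals has a code definable from the sequence and some real. The difficulty is that the real varies with the term. The first lemma eliminates such a parameter. It combines a category argument with Woodin's technique of taking ultraproducts of codes by Martin's measure.

\begin{lemma}\label{elimination}
Assume $\AD + \DC_\reals$. Let $T$ be a code with $B_T \neq \emptyset$, and let $A \subseteq \reals$. Suppose $c$ is a function assigning to each $z \in B_T$ a code $c(z)$ for $A$. Then $A$ has an $\OD_{T,c}$ code.
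\end{lemma}

\begin{proof}
Let $\theta$ be least with $c(z) \subseteq \theta$ for all $z \in B_T$. For a cone of $d$, $L[T,d]$ contains a member of $B_T$. Fix such a $d$, and let $\bbQ$ and $\dot x$ come from Fact \ref{vopenka} for $H_{T,d}$. Some condition forces $\dot x \in B_T$ over $H_{T,d}$; let $p$ be the least one. Then $\dot x[G] \in B_T$ for all $G \in N_p$. In $V$, define the name
$$\dot c = \{(\check\xi,q) : \xi<\theta,\ q \leq p, \text{ and } \xi \in c(\dot x[G]) \text{ for comeager many } G \in N_q\}.$$
For each $\xi$, the Baire property implies that $\xi \in \dot c[G] \Leftrightarrow \xi \in c(\dot x[G])$ for comeager many $G \in N_p$. Since wellordered unions of meager sets are meager,
\begin{equation}\label{generic agreement}
\dot c[G] = c(\dot x[G]) \quad \text{for comeager many } G \in N_p.
\end{equation}
Let $S_d$ be the set of ordinals coding $(\bbQ,p,\dot c)$. Let $\psi(S_d,y)$ say that $p$ forces ``$\dot c$ is a code and $\check y \in B_{\dot c}$''.

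\medskip
Claim: For every $y \in \reals$, $y \in A$ if and only if $L[S_d,y] \models \psi(S_d,y)$.

The model $L[S_d,y]$ contains only countably many subsets of $\bbQ$. So for each $q \leq p$ there is a $G \in N_q$ which is generic over $L[S_d,y]$ and satisfies (\ref{generic agreement}). For such a $G$, $\dot c[G]$ is a code for $A$. Thus $L[S_d,y][G] \models y \in B_{\dot c[G]}$ exactly when $y \in A$. If $y \in A$, then no $q \leq p$ forces the negation of the statement in $\psi$, so $p$ forces that statement. If $y \notin A$, any one such $G$ shows that $p$ does not force it. This proves the claim.
\medskip

It remains to eliminate $d$. Put $S_d = \emptyset$ off the cone, and note that $d \mapsto S_d$ is $\OD_{T,c}$. Let $\mathcal{F}$ be the class of functions on $\degrees$ that are ordinal definable from $T$, $c$, and a real. For $y \in \reals$, form the ultraproduct of the models $L[S_d,y]$ by $\mu$, using only functions in $\mathcal{F}$.

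\L{}o\'s's theorem holds, since these models have wellorderings uniformly definable from $S_d$ and $y$. The members of $\mathcal{F}$ are indexed by pairs of an ordinal and a real. So if the ultraproduct were illfounded, $\DC_\reals$ would give a descending $\omega$-sequence in it, contrary to the countable completeness of $\mu$. Identify the ultraproduct with its transitive collapse.

Its ordinals are represented by the ordinal valued functions in $\mathcal{F}$, in a way that does not depend on $y$. Hence the set of ordinals $S$ represented by $d \mapsto S_d$ does not depend on $y$, and is $\OD_{T,c}$. The constant function with value $y$ represents $y$. By \L{}o\'s's theorem, the ultraproduct is $L[S,y]$. By the claim, $y \in A$ if and only if $L[S,y] \models \psi(S,y)$. Therefore $A$ has an $\OD_{T,c}$ code.
\end{proof}

\begin{lemma}\label{bounded case}
Assume $\AD^+$. Let $I$ be a set of ordinals and $B \subseteq \reals$. Suppose each term of $\langle A_\alpha : \alpha \in I\rangle$ is a continuous preimage of $B$ or of $\reals \setminus B$. Then this sequence has a sequence of codes which is ordinal definable from $\langle A_\alpha : \alpha \in I\rangle$, $B$, and a real.
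\end{lemma}

\begin{proof}
Let $\langle B^y : y \in \reals\rangle$ be the standard parametrization of the continuous preimages of $B$ and of its complement. Prewellorder $\{y : (\exists \alpha \in I)(B^y = A_\alpha)\}$ according to the least such $\alpha$, and call this prewellordering $P$. The model $L(B,P,\reals)$ contains the list of the distinct $A_\alpha$ in order of first occurrence. By Fact \ref{inner models}, it satisfies $\AD^+ + V = L(\pow(\reals))$. By Fact \ref{natural codes}, it contains a sequence of codes for this list. Like every member of the model, that sequence is ordinal definable from $B$, $P$, and a real. Now reindex it by $I$.
\end{proof}

\begin{theorem}\label{uniform codes}
Assume $\ZF + \AD^+$. For every sequence $\vec A = \langle A_\alpha : \alpha<\kappa\rangle$ of sets of reals, there is a sequence $\langle c_\alpha : \alpha<\kappa\rangle$ such that each $c_\alpha$ is a code for $A_\alpha$.
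\end{theorem}

\begin{proof}
Let $\|A\|$ denote the Wadge rank of $A$, where a set and its complement have the same rank. For $\beta<\kappa$, let
$$W_\beta = \{z \in \reals : \text{every } A_\alpha \text{ with } \|A_\alpha\| \leq \|A_\beta\| \text{ has an } \OD_{\vec A,z} \text{ code}\}.$$
Lemma \ref{bounded case} with $B = A_\beta$ shows that $W_\beta \neq \emptyset$. If $\|A_\beta\| \leq \|A_\gamma\|$, then $W_\gamma \subseteq W_\beta$. So the distinct sets $W_\beta$ form a chain which is wellordered by reverse inclusion.

The point is that this chain is bounded in the Wadge order, even if $\vec A$ is not. Define $z \preceq z'$ if every $W_\beta$ containing $z$ also contains $z'$. Given $\beta$, take a $z \in W_\beta$ that lies outside the next smaller member of the chain, if there is one. Then $W_\beta$ is the smallest member containing $z$, and so $W_\beta = \{z' : z \preceq z'\}$. Thus every $W_\beta$ is a continuous preimage of the single set $\preceq$. By Lemma \ref{bounded case}, there is a sequence $\vec T = \langle T_\beta : \beta<\kappa\rangle$ of codes for the $W_\beta$.

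For $z \in W_\beta$, let $e_\beta(z)$ be the least $\OD_{\vec A,z}$ code for $A_\beta$. The function $e_\beta$ is $\OD_{\vec A}$. By Lemma \ref{elimination} applied to $T_\beta$ and $e_\beta$, the set $A_\beta$ has an $\OD_{\vec A,\vec T}$ code. Let $c_\beta$ be the least one.
\end{proof}

\section{Lower Bound on Cardinality}\label{lower}

The lower bound is stated for equivalence relations presented as the fibers of functions into $\reals$. The next section will provide such a presentation. As in \cite{CJ}, the task is to find one Turing degree that serves for all $\alpha$.

\begin{theorem}\label{lower bound}
Assume $\ZF + \AD^+$. Let $\langle f_\alpha : \alpha<\kappa\rangle$ be functions from $\reals$ to $\reals$, each with uncountable range and with all fibers $\bSigma^0_3$. Then there is a sequence $\langle g_\alpha : \alpha<\kappa\rangle$ of functions from $\reals$ to $\reals$ such that each $f_\alpha \circ g_\alpha$ is injective.
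\end{theorem}

\begin{proof}
By Theorem \ref{uniform codes}, there is a set of ordinals $S$ coding a sequence of codes for the sets $\{x : f_\alpha(x)(n) = 1\}$, for $\alpha<\kappa$ and $n \in \omega$. Then $f_\alpha(x)$ is computed from $S$, $\alpha$, and $x$ by an absolute formula. This formula will be used to interpret $f_\alpha$ in forcing extensions.

Let $O$ be the set of reals that belong to $H_{S,d}$ for a cone of $d$. Order $O$ by declaring $y<y'$ if $y$ precedes $y'$ in $H_{S,d}$ for a cone of $d$. By $\DC_\reals$ and the countable completeness of $\mu$, this is a wellordering. So $O$ is countable.

Each $U_\alpha = f_\alpha^{-1}[O]$ is a countable union of fibers, and hence is $\bSigma^0_3$. Also $U_\alpha \neq \reals$, because the range of $f_\alpha$ is uncountable. By Fact \ref{harrington}, there are only countably many distinct $U_\alpha$. So there is a countable $D \subseteq \reals$ meeting $\reals \setminus U_\alpha$ for every $\alpha<\kappa$. The set
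$$Z = \{f_\alpha(x) : \alpha<\kappa,\ x \in D\} \setminus O$$
is wellorderable, hence countable. Each member of $Z$ lies outside $H_{S,d}$ for a cone of $d$. Therefore one can fix a single $d$ with $D \subseteq L[S,d]$ and $Z \cap H_{S,d} = \emptyset$. Put $H = H_{S,d}$, and let $\bbQ$ and $\dot x$ come from Fact \ref{vopenka}.

For each $\alpha$, some $x \in D$ has $f_\alpha(x) \notin H$, and $x = \dot x[G]$ for some $H$-generic $G$. Thus some condition forces that $f_\alpha(\dot x)$ is not in the ground model. Let $p^\alpha$ be the least such condition.

Fix an enumeration $\langle D_n : n \in \omega\rangle$ of the dense open subsets of $\bbQ \times \bbQ$ lying in $H$. Recursively choose conditions $p^\alpha_s$, for $s \in {}^{<\omega}2$, so that:
\begin{itemize}
\item $p^\alpha_\emptyset = p^\alpha$, and $p^\alpha_t \leq p^\alpha_s$ whenever $s \subseteq t$;
\item $(p^\alpha_s,p^\alpha_t) \in D_0 \cap \dots \cap D_n$ whenever $s \neq t$ have length $n+1$.
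\end{itemize}
Taking the least possible choice at each level makes this construction uniform in $\alpha$. For $r \in \reals$, let $G^\alpha_r$ be the filter generated by $\{p^\alpha_{r \restriction n} : n \in \omega\}$, and put $g_\alpha(r) = \dot x[G^\alpha_r]$.

If $r \neq r'$, then $G^\alpha_r$ and $G^\alpha_{r'}$ are mutually generic over $H$. So every real in $H[G^\alpha_r] \cap H[G^\alpha_{r'}]$ belongs to $H$. But $f_\alpha(g_\alpha(r)) \in H[G^\alpha_r] \setminus H$, and likewise for $r'$. Hence $f_\alpha(g_\alpha(r)) \neq f_\alpha(g_\alpha(r'))$.
\end{proof}

\section{Upper Bound on Cardinality}\label{upper}

An uncountable class need not contain a definable point. For a $\bSigma^0_3$ class, the following lemma gives a substitute.

\begin{lemma}\label{closed kernel}
Assume $\AD$. Let $T$ be a code for a nonempty $\bSigma^0_3$ set $C$. Then there is a nonempty pruned $\OD_T$ tree $t \subseteq {}^{<\omega}2$ such that $C \cap [t]$ is comeager in $[t]$.
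\end{lemma}

\begin{proof}
Call a nonempty pruned tree $t$ \emph{good} if $C \cap [t]$ is comeager in $[t]$. Write $C = \bigcup_n C_n$ with each $C_n$ a $G_\delta$ set.

Let $d$ be any degree such that $L[T,d]$ meets $C$. Let $\bbQ$ and $\dot x$ come from Fact \ref{vopenka} for $H_{T,d}$, and let $p$ force $\dot x \in B_T$. Then $\dot x[G] \in C$ for every $G \in N_p$. By the Baire category theorem, there are $n$ and $q \leq p$ such that $\dot x[G] \in C_n$ for comeager many $G \in N_q$. Let
$$t = \{s \in {}^{<\omega}2 : (\exists q' \leq q)(q' \forces \check s \subseteq \dot x)\}.$$
This is a nonempty pruned tree in $H_{T,d}$, and $\dot x[G] \in [t]$ for all $G \in N_q$. If $q'$ witnesses $s \in t$, then some $G \in N_{q'}$ has $\dot x[G] \in C_n$, and this real extends $s$. So $C_n \cap [t]$ is a dense $G_\delta$ subset of $[t]$. Hence $t$ is good.

Thus, for a cone of $d$, one can define $t_d$ to be the least member of $H_{T,d}$ that is good in $V$. The map $d \mapsto t_d$ is $\OD_T$, and it is constant on a cone. Its constant value is a good $\OD_T$ tree.
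\end{proof}

\begin{theorem}\label{upper bound}
Assume $\ZF + \AD^+$. Let $\langle E_\alpha : \alpha<\kappa\rangle$ be smooth equivalence relations with all classes $\bSigma^0_3$. Then there is a sequence $\langle \Phi_\alpha : \alpha<\kappa\rangle$ of injections $\Phi_\alpha : \reals/E_\alpha \to \reals$.
\end{theorem}

\begin{proof}
By Theorem \ref{uniform codes}, choose a sequence $\vec c$ of codes for the $E_\alpha$. By Fact \ref{hjorth}, each $E_\alpha$ has an $\OD_{\vec c}$ separating family. Let $\langle A^\alpha_\gamma : \gamma<\delta_\alpha\rangle$ be the least one. Apply Theorem \ref{uniform codes} again to obtain a set of ordinals $U$ coding a sequence of codes $c^\alpha_\gamma$ for all the sets $A^\alpha_\gamma$.

Given $\alpha$ and an $E_\alpha$-class $C$, let $b = \{\gamma<\delta_\alpha : C \subseteq A^\alpha_\gamma\}$. Then
$$C = \{x : (\forall \gamma<\delta_\alpha)(x \in B_{c^\alpha_\gamma} \Leftrightarrow \gamma \in b)\}.$$
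The condition on $x$ can be evaluated in $L[U,b,x]$, so $C$ has an $\OD_{U,b}$ code. By Lemma \ref{closed kernel}, there is a nonempty pruned $\OD_{U,b}$ tree $t$ such that $C \cap [t]$ is comeager in $[t]$. Let $\Phi_\alpha(C)$ be the least such tree in the canonical wellordering of $\OD_{U,b}$, regarded as a real. Since $b$ is determined by $\alpha$ and $C$, this defines the sequence $\langle \Phi_\alpha : \alpha<\kappa\rangle$.

Two disjoint sets cannot both be comeager in the same nonempty closed set. So each $\Phi_\alpha$ is injective.
\end{proof}

\begin{theorem}\label{cardinality}
Assume $\ZF + \AD^+$. Let $\kappa>0$ and let $\langle E_\alpha : \alpha<\kappa\rangle$ be smooth equivalence relations with all classes $\bSigma^0_3$. Then there is a $\kappa$-sequence of bijections between the quotients $\reals/E_\alpha$ and $\reals$. Consequently $\bigsqcup_{\alpha<\kappa} \reals/E_\alpha \approx \reals \times \kappa$, and this set has the J\'onsson property.
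\end{theorem}

\begin{proof}
Take $\Phi_\alpha$ from Theorem \ref{upper bound} and put $f_\alpha(x) = \Phi_\alpha([x]_{E_\alpha})$. The nonempty fibers of $f_\alpha$ are the $E_\alpha$-classes, and its range is uncountable by smoothness. With $g_\alpha$ from Theorem \ref{lower bound}, the map $r \mapsto [g_\alpha(r)]_{E_\alpha}$ injects $\reals$ into $\reals/E_\alpha$. The Cantor--Schr\"oder--Bernstein construction makes no choices, so it turns these two sequences of injections into a sequence of bijections. The J\'onsson property follows from Fact \ref{product jonsson}.
\end{proof}

\section{Disjoint Unions without the J\'onsson Property}\label{counterexamples}

The plan is to build a disjoint union each of whose subsets of full size generates an unbounded subset of $\WO$. Such a subset of $\WO$ will in turn generate all the reals.

A tree $T \subseteq {}^{<\omega}\omega$ is \emph{superperfect} if it is nonempty and every node extends to one with infinitely many immediate successors. By a theorem of Kechris and Saint Raymond (see \cite{Kechris}, Section 21.F), an analytic subset of ${}^\omega\omega$ is either contained in a $\sigma$-compact set or contains $[T]$ for a superperfect $T$. A short proof of the next fact is included for completeness.

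\begin{fact}\label{oscillation}
(Veli\v{c}kovi\'c and Woodin \cite{VW}, Theorem 1) There is a function $o : ({}^\omega\omega)^3 \to \reals$ such that $o[[T]^3] = \reals$ for every superperfect tree $T$.
\end{fact}

\begin{proof}
For a finite or infinite sequence $h$ of natural numbers, let $a(h) = \{n + h(0) + \dots + h(n) : n \in \mathrm{dom}(h)\}$. Given $(h_0,h_1,h_2)$, list in increasing order the numbers lying in exactly one of the sets $a(h_i)$. Replace each of these numbers by the corresponding index $i$, and contract each maximal run of equal indices to a single term. If the result is an infinite sequence $\langle i_k : k \in \omega\rangle$, let $o(h_0,h_1,h_2)(n)$ be $0$ when $i_{3n+1} = 1$ and $1$ otherwise. In all other cases let the value be the constant $0$ sequence.

Let $T$ be superperfect and $r \in \reals$. Start with $t_0 = t_1 = t_2$ equal to an infinitely splitting node of $T$. A \emph{move by $i$} replaces $t_i$ by a longer infinitely splitting node so that every new member of $a(t_i)$ exceeds all previous members of $a(t_0) \cup a(t_1) \cup a(t_2)$. This is possible: pass to a large enough immediate successor and then extend it. In round $n$, make moves by $0,1,2$ in this order if $r(n) = 0$, and by $0,2,1$ if $r(n) = 1$.

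Let $h_i \in [T]$ be the limit of the nodes $t_i$. The numbers coming from the starting node lie in all three sets $a(h_i)$, and those added by a move lie in exactly one. Consecutive moves are made by different indices. So $\langle i_k : k \in \omega\rangle$ is the sequence of moves, and $o(h_0,h_1,h_2) = r$.
\end{proof}

Lemma 1 of \cite{VW} says that if an analytic set contains reals $x$ with arbitrarily large $\omega_1^{\mathrm{CK},x}$, then every real is hyperarithmetic in four of its members. What is needed here is a single decoding function that works for arbitrary sets.

\begin{theorem}\label{decoding}
Assume $\AD$. There is a function $J : \WO^4 \to \reals$ such that $J[A^4] = \reals$ for every unbounded $A \subseteq \WO$.
\end{theorem}

\begin{proof}
For $v,w \in \WO$ with $|w| \leq |v|$, define $h_{v,w} \in {}^\omega\omega$ by $|h_{v,w}(n)|_v = |n|_w$. Let
$$J(v,w_0,w_1,w_2) = o(h_{v,w_0},h_{v,w_1},h_{v,w_2})$$
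when all $|w_i| \leq |v|$, and let $J$ take a fixed value otherwise.

Let $A$ be unbounded. Consider the following game of Solovay's type. Player 1 produces $u \in \reals$ and Player 2 produces $w \in \reals$. Player 2 wins if either $u \notin \WO$, or $w \in A$ and $|u| \leq |w|$. The plays of a winning strategy for Player 1 would form an analytic subset of $\WO$, and a member of $A$ above its bound would defeat the strategy. So Player 2 has a winning strategy. It gives a continuous $\tau : \reals \to \reals$ with $\tau(u) \in A$ and $|\tau(u)| \geq |u|$ for all $u \in \WO$.

Let $\eta = \omega_1^{\HOD_\tau}$, a countable ordinal. The bijections $g : \omega \to \eta$ form a Polish space, with basic open sets $[p]$ for finite injective sequences $p$ from $\eta$. Let $u_g \in \WO_\eta$ code $\{(m,n) : g(m)<g(n)\}$, and let $w_g = \tau(u_g)$. The map $g \mapsto w_g$ is continuous, so by boundedness there is a $v \in A$ with $|w_g| \leq |v|$ for all $g$. Let $P$ be the set of all $h_{v,w_g}$. It is analytic, since $h = h_{v,w}$ just says that $h$ is an isomorphism of the ordering $w$ onto an initial segment of $v$.

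\medskip
Claim: $P$ is not contained in a $\sigma$-compact set.

Suppose it is. Then there are a compact $K \subseteq {}^\omega\omega$ and a $p$ such that $h_{v,w_g} \in K$ for comeager many $g \in [p]$. Let
$$F_n = \{\xi : |n|_{w_g} = \xi \text{ for nonmeager many } g \in [p]\}.$$
Since $F_n \subseteq \{|h(n)|_v : h \in K\}$, each $F_n$ is finite. The definition of $\langle F_n : n \in \omega\rangle$ mentions only $\tau$ and finitely many ordinals, so this sequence is in $\HOD_\tau$. Now let $\xi<\eta$. Every $g$ has $|w_g| \geq \eta$, and so has $|n|_{w_g} = \xi$ for some $n$. By the Baire category theorem, $\xi \in F_n$ for some $n$. Thus $\eta \subseteq \bigcup_n F_n$, and $\eta$ is countable in $\HOD_\tau$. This contradiction proves the claim.
\medskip

So $P$ contains $[T]$ for some superperfect $T$. Since $v$ and all the $w_g$ belong to $A$, Fact \ref{oscillation} gives $J[A^4] = \reals$.
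\end{proof}

\begin{corollary}\label{criterion}
Assume $\AD$. Let $W$ be a surjective image of $\reals$. Suppose $\rho : W^n \to \WO$ is such that $\rho[Y^n]$ is unbounded whenever $Y \subseteq W$ and $Y \approx W$. Then $W$ does not have the J\'onsson property.
\end{corollary}

\begin{proof}
Let $m = 4n$. Composing $\rho$, $J$, and a surjection of $\reals$ onto $W$ gives a function $G : W^m \to W$ with $G[Y^m] = W$ for all $Y \subseteq W$ with $Y \approx W$. List the functions from $m$ to $m$ as $e_0,\dots,e_{k-1}$. For an injective sequence $s$ of length $m+j$ with $j<k$, let $F(s) = G(s \circ e_j)$. Let $F$ take a fixed value on sequences of other lengths. Any $Y$ as above is infinite, so every member of $Y^m$ has the form $s \circ e_j$ for some injective $s \in Y^{m+j}$. Hence $F[[Y]^{<\omega}_=] = W$.
\end{proof}

The next lemma will ensure that subsets of full size are unbounded. It is in the spirit of the arguments about $S_1$ in \cite{WoodinCardinals} and \cite{CJapplications}.

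\begin{lemma}\label{noninjection}
Assume $\AD$. Let $Z$ be a set, $\alpha<\omega_1$, and $\delta$ an ordinal. If there is an $\OD_Z$ injection $\Phi : {}^\alpha 2 \to \reals \times \delta$, then $\alpha$ is countable in $\HOD_Z$.
\end{lemma}

\begin{proof}
Suppose $\alpha$ is uncountable in $\HOD_Z$, and write $\Phi = (\Phi_0,\Phi_1)$. Let $\mathbb{P}$ be the forcing of finite partial functions from $\alpha$ to $2$. Its conditions $p$ determine the basic open sets $[p]$ of the Polish space ${}^\alpha 2$. Let $D_n$ be the set of $p$ such that $a \mapsto \Phi_0(a)(n)$ is constant on a comeager subset of $[p]$. Each $D_n$ is dense by the Baire property, and $\langle D_n : n \in \omega\rangle \in \HOD_Z$.

In $\HOD_Z$, choose maximal antichains $A_n \subseteq D_n$. There $\mathbb{P}$ has the countable chain condition, so the union $I$ of the domains of the conditions in $\bigcup_n A_n$ is countable in $\HOD_Z$. Hence $\alpha \setminus I$ is infinite. There is a comeager $C \subseteq {}^\alpha 2$ on which $\Phi_0(a)$ depends only on $a \restriction I$.

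Since wellordered unions of meager sets are meager, some fiber $C'$ of $\Phi_1$ is comeager in some $[p]$. Choose $\xi \in \alpha \setminus (I \cup \mathrm{dom}(p))$. Changing the value at $\xi$ is a homeomorphism of $[p]$. So there are $a,a' \in C \cap C'$ which differ exactly at $\xi$. Then $\Phi(a) = \Phi(a')$, a contradiction.
\end{proof}

\begin{definition}\label{collapse sequences}
For $\omega<\alpha<\omega_1$, let $X_\alpha$ be the set of functions $s$ with domain $\alpha \setminus \omega$ such that $s(\gamma) \in \WO_\gamma$ for all $\gamma$. Write $\ell(s) = \alpha$ for $s \in X_\alpha$. Let $X = \bigcup_\alpha X_\alpha$.
\end{definition}

\begin{lemma}\label{X is large}
Assume $\AD$. $X$ does not inject into $\reals \times \delta$ for any ordinal $\delta$.
\end{lemma}

\begin{proof}
Suppose $\Phi$ is such an injection, and let $\eta = \omega_1^{\HOD_\Phi}$. In $\HOD_\Phi$, choose distinct $w^0_\gamma,w^1_\gamma \in \WO_\gamma$ for each $\omega \leq \gamma<\eta$. For $a \in {}^\eta 2$, define $s_a \in X_\eta$ by $s_a(\omega+\xi) = w^{a(\xi)}_{\omega+\xi}$. Then $a \mapsto \Phi(s_a)$ is an $\OD_\Phi$ injection of ${}^\eta 2$ into $\reals \times \delta$. This contradicts Lemma \ref{noninjection}.
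\end{proof}

\begin{theorem}\label{counterexample}
Assume $\ZF + \AD$. There are smooth Borel equivalence relations $\langle E_\alpha : \alpha<\omega_1\rangle$ with all classes $\bPi^0_3$ such that $W = \bigsqcup_{\alpha<\omega_1} \reals/E_\alpha$ does not have the J\'onsson property and does not inject into $\reals \times \delta$ for any ordinal $\delta$.
\end{theorem}

\begin{proof}
For $x \in \reals$, let $\sigma(x) = \{(x)_n : n \in \omega\}$. For $\omega<\alpha<\omega_1$, let $M_\alpha$ be the set of $x$ such that $\sigma(x)$ is the range of some $s \in X_\alpha$. This says that $\sigma(x) \subseteq \bigcup_{\omega \leq \gamma<\alpha} \WO_\gamma$ and that $\sigma(x)$ meets each of these sets $\WO_\gamma$ in exactly one point. So $M_\alpha$ is Borel. For $\alpha \leq \omega$, let $M_\alpha = \emptyset$. Define the Borel equivalence relations
$$x \mathrel{E_\alpha} y \iff x = y \ \vee\ (x,y \in M_\alpha \wedge \sigma(x) = \sigma(y)).$$
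Each class is either a singleton or, for some $s \in X_\alpha$, the set
$$\{x : (\forall n)(\exists \gamma)((x)_n = s(\gamma)) \wedge (\forall \gamma)(\exists n)((x)_n = s(\gamma))\},$$
where $\gamma$ ranges over the countable set $\alpha \setminus \omega$. So every class is $\bPi^0_3$.

A member of $X_\alpha$ is determined by its range. So for $\alpha>\omega$, $\reals/E_\alpha$ is canonically in bijection with $X_\alpha \sqcup (\reals \setminus M_\alpha)$. This set injects into $\reals$, because $\alpha$ is countable. It also contains a copy of $\reals$, since $x \notin M_\alpha$ whenever $(x)_0$ is the constant $0$ sequence. Thus every $E_\alpha$ is smooth. Moreover, $W$ may be identified with $X \sqcup D$, where $D = \{(x,\alpha) : x \notin M_\alpha\} \subseteq \reals \times \omega_1$. By Lemma \ref{X is large}, $W$ does not inject into any $\reals \times \delta$.

Let $Y \subseteq W$ with $Y \approx W$. Then $\ell[Y \cap X]$ is unbounded in $\omega_1$. Otherwise $Y \cap X$ would inject into $\reals$, and then $Y$ would inject into $\reals \times \omega_1$.

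Define $\rho : W^2 \to \WO$ by $\rho(s,t) = s(\ell(t))$ if $s,t \in X$ and $\ell(t)<\ell(s)$, and let $\rho$ take a fixed value otherwise. For every $t \in Y \cap X$ there is a longer $s \in Y \cap X$, and then $|\rho(s,t)| = \ell(t)$. So $\rho[Y^2]$ is unbounded. Finally, $W$ is a surjective image of $\reals \times \omega_1$, and hence of $\reals$. Corollary \ref{criterion} applies.
\end{proof}

\begin{theorem}\label{exact bound}
Assume $\ZF + \AD^+$. Let $\Gamma \subseteq \pow(\reals)$ be closed under continuous preimages. The following are equivalent.
\begin{enumerate}
\item $\Gamma \subseteq \bSigma^0_3$.
\item Whenever $\kappa>0$ and $\langle E_\alpha : \alpha<\kappa\rangle$ are smooth equivalence relations with all classes in $\Gamma$, $\bigsqcup_{\alpha<\kappa} \reals/E_\alpha \approx \reals \times \kappa$.
\item Every disjoint union as in (2) has the J\'onsson property.
\end{enumerate}
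\end{theorem}

\begin{proof}
Theorem \ref{cardinality} shows that (1) implies (2), and Fact \ref{product jonsson} shows that (2) implies (3). Suppose (1) fails, and take $A \in \Gamma \setminus \bSigma^0_3$. Then $A$ is not a continuous preimage of any $\bSigma^0_3$ set. By Wadge's lemma, every $\bPi^0_3$ set is a continuous preimage of $A$. So $\bPi^0_3 \subseteq \Gamma$, and (3) fails by Theorem \ref{counterexample}.
\end{proof}

The same criterion applies to a well known subset of $[\omega_1]^{<\omega_1}$, which is viewed here as the set of countable subsets of $\omega_1$. Following Woodin \cite{WoodinCardinals}, let $S_1 = \{b \in [\omega_1]^{<\omega_1} : \sup b = \omega_1^{L[b]}\}$.

\begin{corollary}\label{S1}
Assume $\AD$. Neither $S_1$ nor $S_1 \sqcup \omega_1$ has the J\'onsson property.
\end{corollary}

\begin{proof}
For $s \in X_\alpha$, one has $\alpha \leq \omega_1^{L[s]}$, and so $\omega \cdot \alpha \leq \omega_1^{L[s]}$. Let
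$$b_s = \{\omega \cdot \gamma + n : \omega \leq \gamma<\alpha,\ s(\gamma)(n) = 1\} \cup (\omega_1^{L[s]} \setminus \omega \cdot \alpha).$$
No constant sequence is in $\WO$. So $s$ can be read off from $b_s$, $L[b_s] = L[s]$, and $\sup b_s = \omega_1^{L[s]}$. Thus $s \mapsto b_s$ injects $X$ into $S_1$. By Lemma \ref{X is large}, $S_1$ does not inject into $\reals \times \omega_1$.

Let $W$ be either of the two sets, and let $Y \subseteq W$ with $Y \approx W$. As in the proof of Theorem \ref{counterexample}, the suprema of the members of $Y \cap S_1$ are unbounded in $\omega_1$. For $b,b' \in S_1$ with $\sup b' < \sup b$, let $\rho(b,b')$ be the $L[b]$-least member of $\WO_{\sup b'}$. Let $\rho$ take a fixed value otherwise. Then $\rho[Y^2]$ is unbounded. Since $W$ is a surjective image of $\reals$, Corollary \ref{criterion} applies.
\end{proof}

For longer sequences, one large class in each relation is enough to destroy the J\'onsson property. For $\omega \leq \alpha<\omega_1$, let $F_\alpha$ be the smooth Borel equivalence relation whose classes are $\reals \setminus \WO_\alpha$ and the singletons of $\WO_\alpha$. These relations were introduced by Holshouser and Jackson. Taking each of them once gives the union $\reals \sqcup \omega_1$ (see \cite{CJ}, Section 4), which has the J\'onsson property.

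\begin{theorem}\label{one class}
Assume $\ZF + \AD$. Let $\lambda = \omega_{\omega_1}$. The disjoint union $W$ consisting of $\omega_\alpha$ copies of $\reals/F_\alpha$, for each $\omega \leq \alpha<\omega_1$, does not have the J\'onsson property. This is a union of $\lambda$ many quotients of smooth Borel equivalence relations, each having only one class that is not a singleton.
\end{theorem}

\begin{proof}
The index set $\{(\alpha,\beta) : \omega \leq \alpha<\omega_1,\ \beta<\omega_\alpha\}$ is in bijection with $\lambda$. By separating off the large classes, one may identify $W$ with $X' \sqcup \lambda$, where
$$X' = \{(w,\beta) : w \in \WO,\ \beta<\omega_{|w|}\}.$$
Since $\lambda<\Theta$, $W$ is a surjective image of $\reals$. Let $\rho(w,\beta) = w$ on $X'$, and let $\rho$ be constant on $\lambda$. By Corollary \ref{criterion}, it suffices to show that $\rho[Y]$ is unbounded whenever $Y \subseteq W$ and $Y \approx W$.

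Suppose instead that $|w| \leq \alpha$ for all $w \in \rho[Y]$, where $\omega \leq \alpha<\omega_1$. Then $Y$ injects into $(\reals \times \omega_\alpha) \sqcup \lambda$. Since $W$ contains $\WO_{\alpha+1} \times \omega_{\alpha+1}$, there is an injection
$$\Psi : \reals \times \omega_{\alpha+1} \to (\reals \times \omega_\alpha) \sqcup \lambda.$$
A wellorderable subset of $\reals \times \omega_\alpha$ has countable projection to $\reals$, and so has size at most $\omega_\alpha$. Hence $\Psi[\{x\} \times \omega_{\alpha+1}]$ meets $\lambda$ for every $x$. Sending $x$ to the least ordinal in this intersection injects $\reals$ into $\lambda$, a contradiction.
\end{proof}

\section{Countable Classes under $\AD$}\label{AD alone}

It remains open whether $\AD$ proves Theorem \ref{cardinality}, even for countable classes. For such classes the lower bound of \cite{CJ} does follow from $\AD$. The argument uses additivity of category, as in \cite{Chan}.

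\begin{proposition}
Assume $\ZF + \AD$. If $\langle E_\alpha : \alpha<\kappa\rangle$ are equivalence relations with all classes meager, then $\reals \times \kappa$ injects into $\bigsqcup_{\alpha<\kappa} \reals/E_\alpha$.
\end{proposition}

\begin{proof}
By the Kuratowski--Ulam theorem, each $E_\alpha$ is meager in $\reals^2$. So $\bigcup_{\alpha<\kappa} E_\alpha$ is meager. By Mycielski's theorem, there is a perfect set $P$ whose points are pairwise $E_\alpha$-inequivalent for every $\alpha$. Then $(x,\alpha) \mapsto (\alpha,[x]_{E_\alpha})$ is injective on $P \times \kappa$.
\end{proof}

The upper bound, on the other hand, implies a uniformization principle.

\begin{proposition}\label{obstruction}
Assume $\ZF + \AD$. Suppose that $\bigsqcup_{\alpha<\omega_1} \reals/E_\alpha$ injects into $\reals \times \omega_1$ whenever the $E_\alpha$ are smooth and have countable classes. Then for every $R \subseteq \reals \times \WO$ with all sections $R_x$ countable, there is a function $u$ such that $u(x,\alpha) \in \WO_\alpha$ whenever $R_x \cap \WO_\alpha \neq \emptyset$.
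\end{proposition}

\begin{proof}
For finite $\alpha$, let $E_\alpha$ be equality. For infinite $\alpha$, define $E_\alpha$ on $\reals^3$ as follows. A triple $(x,w,b)$ with $w \in R_x \cap \WO_\alpha$ has the invariant $(x,\{|n|_w : b(n) = 1\})$. Two such triples are equivalent when their invariants agree. All other triples form singleton classes.

The classes are countable, since $b$ is determined by $w$ and the invariant. The quotient injects into $\reals^3 \sqcup (\reals \times \pow(\alpha))$, and its singleton classes include a copy of $\reals$. So $E_\alpha$ is smooth.

Let $\Phi$ inject the disjoint union of the quotients into $\reals \times \omega_1$. If $R_x \cap \WO_\alpha \neq \emptyset$, then $(x,a)$ is an invariant for every $a \subseteq \alpha$. So $\Phi$ induces an $\OD_{\Phi,R,x}$ injection of ${}^\alpha 2$ into $\reals \times \omega_1$. By Lemma \ref{noninjection}, $\HOD_{\Phi,R,x}$ contains a member of $\WO_\alpha$. Let $u(x,\alpha)$ be the least one.
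\end{proof}

Under $\AD^+$, the conclusion of Proposition \ref{obstruction} follows from Woodin's countable section uniformization. The author does not know a proof of it from $\AD$ alone.

\end{document}
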